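\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde S}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[The dimension of basic affine Deligne--Lusztig varieties]
{A short proof of the dimension formula for basic\\ affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, type-free proof of the theorem of G\"ortz and He on the
nonemptiness and dimension of basic affine Deligne--Lusztig varieties in the
shrunken Weyl chambers. We obtain the full dimension formula, due to He, for all
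split types and all basic classes. The main new step proves the upper bound by
following one decreasing integer along a billiard path in the apartment.
The proof uses neither minimal length elements nor purity of the Newton
stratification. The dimension formula for basic classes in the affine
Grassmannian, which was an input to the earlier proofs, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
We work in the setting of \cite{GH}. Let $G$ be a split quasi-simple adjoint
group over $\mathbb F_q$, let $L=\overline{\mathbb F}_q((\epsilon))$, and let
$\sigma$ be the Frobenius. Let $Y$ be the coweight lattice, $V=Y\otimes\mathbb R$,
and $C\subset V$ the open dominant chamber. Let $W$ be the Weyl group, with
simple reflections $S$ and longest element $w_0$. The \emph{walls} are the
hyperplanes $\{\alpha=m\}$, with $\alpha$ a root and $m\in\mathbb Z$. The base
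alcove is
\[
\fa=\{p\in V : 0<\alpha(p)<1\text{ for all }\alpha>0\},
\]
and $I\subset G(L)$ is the corresponding Iwahori subgroup.

The extended affine Weyl group $\tW=Y\rtimes W=W_a\rtimes\Omega$ acts on $V$.
Here $(W_a,\tS)$ is the affine Coxeter system and $\Omega$ is the stabilizer of
$\fa$. We write $t^\mu$ for translation by $\mu$ and $\bar x\in W$ for the linear
part of $x\in\tW$. The length $\ell(x)$ is the number of walls separating $\fa$
from $x\fa$. We represent elements of $\tW$ by $\sigma$-fixed elements of $G(L)$.
For $b\in G(L)$ put
\[
X_x(b)=\{gI\in G(L)/I : g^{-1}b\sigma(g)\in IxI\}.
\]
By convention $\dim\emptyset=\deg 0=-\infty$.

Write $x=vt^\mu w$ with $v,w\in W$ and $t^\mu w\fa\subset C$. Thus
$x\fa\subset vC$. Put
\[
\eta(x)=wv=v^{-1}\bar xv .
\]
For $z\in\tW$ let $k_\alpha(z)$ be the constant value of $\lfloor\alpha\rfloor$
on $z\fa$. We call $x$ \emph{shrunken} if
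\begin{equation}\label{eq:shrunken}
k_\alpha(v^{-1})<k_\alpha(v^{-1}x)\qquad\text{for all simple roots }\alpha .
\end{equation}
This is the condition $x\in\tW'$ of \cite[\S2.3]{GH}. Indeed, the right side minus
the left side is always nonnegative, and it is the number written there as
$\langle\mu,\alpha\rangle+\delta_{v\alpha}-\delta_{w^{-1}\alpha}$.
For $u\in W$, let $\supp(u)$ be the set of letters in a reduced word for $u$.

\begin{theorem}\label{thm:main}
Let $b\in G(L)$ be basic, and let $x\in\tW$ lie in the same connected component
of $G(L)$ as $b$. Then
\[
\dim X_x(b)\le\tfrac12\bigl(\ell(x)+\ell(\eta(x))-\defect(b)\bigr).
\]
If $x$ is shrunken and $\supp(\eta(x))=S$, then $X_x(b)\neq\emptyset$ and
equality holds.
\end{theorem}

\subsection{Previous results}
The second assertion was conjectured by G\"ortz, Haines, Kottwitz and Reuman
\cite[Conjecture 9.5.1(a)]{GHKR2}, extending a conjecture of Reuman. Under its
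hypotheses, the main theorem of G\"ortz and He \cite{GH} gives
\begin{enumerate}
\item nonemptiness;
\item the upper bound, if $v=w_0$ or $\mu$ is regular;
\item the lower bound, if $G$ is classical and $b=1$, or if $G$ is of type $A$.
\end{enumerate}
Theorem~\ref{thm:main} contains all three statements. It was first proved in full
by He \cite{He14}. The results of \cite{He14,He21} also cover non-split groups and
many non-basic classes, which we do not treat.

In \cite{GH} and in \cite[Corollary 10.4]{He14}, the upper bound is deduced from
Rapoport's dimension formula in the affine Grassmannian. That formula was proved
by a reduction to superbasic classes \cite{GHKR1}, followed by Viehmann's analysis
of extended semi-modules \cite{Vi}.

For the lower bound, one reduces $x$ to an element $at^\gamma$ with $a\in W$ and
$\gamma$ dominant, and then to an element whose linear part is a Coxeter element.
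The proof in \cite{He14} ends by using the description of minimal length
conjugates of such elements \cite{HY}. There are two later alternatives. He
\cite{He21} computes the dimension for $at^\gamma$ with the theory of cordial
elements of Mili\'cevi\'c and Viehmann \cite{MV}, which rests on the upper bound
and on purity of the Newton stratification. He, Nie and Yu \cite{HNY} treat
elements with finite Coxeter part by means of reduction trees.

\subsection{What is new}
What is new here is the proof. The dimension of $X_x(b)$ is determined by the
largest number of folds in a certain kind of alcove walk. This is known
\cite[Theorem 11.3.1, Example 11.3.6]{GHKR2}, \cite{MST}, and we reprove it from
Lang's theorem in Section~\ref{sec:dictionary}. We then count folds directly.

The main new step is the upper bound in Section~\ref{sec:upper}. A walk gives a
billiard path. We count the root hyperplanes that separate the position vector
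of this path from its direction. The count drops at every fold. It also drops
whenever the position changes Weyl chamber, and this accounts for a further drop
of at least $\defect(b)$. The total drop is at most $\ell(\eta(x))$. This argument
replaces the use of \cite{GHKR1,Vi} and the passage from the Grassmannian to the
flag variety. The paths themselves are familiar as Hecke paths \cite{KM,BGR}. To
my knowledge, this way of bounding their folds is new.

The lower bound in Section~\ref{sec:lower} keeps the two reductions of
\cite[\S\S3.4--3.5]{GH}, and proves both in a shorter form. The first becomes a
single cyclic shift. The second becomes an induction on the length of a word,
which need not be reduced. For the final Coxeter case we use only that a Coxeter
element is not a product of fewer than $|S|$ reflections. A similar count of
fixed-space dimensions appears in \cite[\S5]{HNY}.

\subsection{What is assumed}
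We use the Iwahori--Bruhat decomposition, the Lang--Steinberg theorem, and
textbook facts on reflection groups and Hecke algebras \cite{Hu}. Beyond these we
need only the standard description of basic classes and their defect. For
$u\in W$ put $r(u)=\rank(1-u\colon V\to V)$.
\begin{itemize}
\item[(K1)] The basic $\sigma$-conjugacy classes are those with Newton point $0$.
There is exactly one in each connected component of $G(L)$, and they are
represented by the elements $\tau\in\Omega$ (\cite{Ko85}; see also
\cite[\S7.2]{GHKR2}). In particular, an element of finite order in $W_a\tau$ is
$\sigma$-conjugate to $\tau$, because its Newton point is $0$.
\item[(K2)] $\defect(\tau)=r(\bar\tau)$. This is Kottwitz's definition of the
defect \cite[\S1.9]{Ko06}. For the equivalent definition by the rank of the
$\sigma$-centralizer, see \cite[\S1.10]{Ko06}.
\end{itemize}
Up to isomorphism, $X_x(b)$ depends only on the $\sigma$-conjugacy class of $b$.
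So \emph{from now on $b=\tau\in\Omega$ and $x\in W_a\tau$.}

The function $r$ is invariant under conjugation and inversion, and it equals $1$
on reflections. It is subadditive, since $1-uu'=(1-u)+u(1-u')$. In particular
$r(u)\le\ell(u)$.

\section{Dimensions and folds}\label{sec:dictionary}

Let $H$ be the Hecke algebra over $\mathbb Z[\xi]$ with basis $(T_y)_{y\in\tW}$.
It is normalized so that $T_yT_z=T_{yz}$ when lengths add, and
\begin{equation}\label{eq:hecke}
T_yT_s=T_{ys}+\xi T_y\qquad\text{if } s\in\tS\text{ and }ys<y .
\end{equation}
The $\mathbb N[\xi]$-span $H^+$ of the basis is closed under multiplication.
At $\xi=0$ we recover the group ring, so
\begin{equation}\label{eq:product}
T_yT_z\in T_{yz}+H^+\qquad\text{for all }y,z\in\tW .
\end{equation}
For $h\in H^+$ let $h_{y,z}\in\mathbb N[\xi]$ be the coefficient of $T_z$ in
$T_yh$, and define
\[
\delta(h)=\sup_{y\in\tW}\ \deg h_{y,\tau y}.
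\]
For $h,h'\in H^+$ we have
\begin{equation}\label{eq:rules}
\delta(h+h')=\max\{\delta(h),\delta(h')\},\qquad
\delta(\xi h)=\delta(h)+1,\qquad
\delta(hh')=\delta(h'h).
\end{equation}
The first two rules are clear, as there is no cancellation. For the third, note
that $h_{\tau y,\tau z}=h_{y,z}$ because $\ell(\tau)=0$. Hence
\[
(hh')_{y,\tau y}=\sum_z h_{y,z}h'_{z,\tau y},\qquad
(h'h)_{z,\tau z}=\sum_y h'_{z,\tau y}h_{y,z},
\]
and both sides of the third rule equal $\sup_{y,z}\deg(h_{y,z}h'_{z,\tau y})$.

Fix a reduced expression $x=s_1\cdots s_n\tau$ with $s_i\in\tS$. A \emph{walk}
of this type from $y$ is a sequence $y=y_0,y_1,\dots,y_n$ in $\tW$ in which each
step is either
\begin{itemize}
\item a \emph{crossing}: $y_i=y_{i-1}s_i$; or
\item a \emph{fold}: $y_i=y_{i-1}$, which is allowed only if $y_{i-1}s_i<y_{i-1}$.
\end{itemize}
Call the walk \emph{closed} if $y_n\tau=\tau y$. By \eqref{eq:hecke},
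$(T_x)_{y,\tau y}$ is the sum of $\xi^{\#\text{folds}}$ over the closed walks from
$y$. This holds for every choice of reduced expression.

Given a walk, put $\varphi_i=y_i(s_1\cdots s_i)^{-1}$. At a crossing,
$\varphi_i=\varphi_{i-1}$. At a fold, $\varphi_i=(y_is_iy_i^{-1})\varphi_{i-1}$,
and $y_is_iy_i^{-1}$ is the reflection in a wall of $y_i\fa$ that separates
$y_i\fa$ from $\fa$. For a closed walk,
\begin{equation}\label{eq:ends}
\varphi_0=y,\qquad \varphi_n=\tau yx^{-1}.
\end{equation}

\begin{proposition}[{cf.\ \cite[\S11.3]{GHKR2}}]\label{prop:dictionary}
$\dim X_x(\tau)=\frac12\bigl(\ell(x)+\delta(T_x)\bigr)$.
\end{proposition}

\begin{proof}
Let $B_y=IyI/I$, a cell of dimension $\ell(y)$. It suffices to show that
\[
\dim\bigl(X_x(\tau)\cap B_y\bigr)=\tfrac12\bigl(n+\deg(T_x)_{y,\tau y}\bigr)
\qquad\text{for each }y\in\tW .
\]
Put $Z=B_{\tau y}\cap(yIxI/I)$. For $g\in I$ put
$F(g)=\tau\sigma(g)\tau^{-1}\in I$. Since
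$(gy)^{-1}\tau\sigma(gy)=y^{-1}g^{-1}F(g)\tau y$, we have
\[
gyI\in X_x(\tau)\iff g^{-1}F(g)\,\tau yI\in Z .
\]
Let $\bar I$ be the quotient of $I$ by an $F$-stable normal congruence subgroup
that acts trivially on $B_y$ and $B_{\tau y}$. (Intersect the finitely many
conjugates of a deep principal congruence subgroup under powers of $\tau$.)
Then $\bar I$ is a connected algebraic group, on which a power of $F$ is a power
of $\sigma$. By Lang--Steinberg, $g\mapsto g^{-1}F(g)$ is surjective on $\bar I$
with finite fibres. The orbit maps $\bar I\to B_y$ and $\bar I\to B_{\tau y}$ have
fibres of the same dimension, because $\ell(y)=\ell(\tau y)$. Therefore
$\dim(X_x(\tau)\cap B_y)=\dim Z$.

The variety $yIxI/I$ is identified with the variety of galleries
$yI=g_0I,g_1I,\dots,g_nI$ with $g_{i-1}^{-1}g_i\in Is_iI$, a gallery corresponding
to the point $g_n\tau I$. Given $g_{i-1}I\in B_z$, the choices for $g_iI$ form an
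affine line. If $zs_i>z$, this line lies in $B_{zs_i}$. If $zs_i<z$, one point of
it lies in $B_{zs_i}$ and the rest lies in $B_z$. So the cells containing the
$g_iI$ define a walk from $y$, and $Z$ consists of the galleries whose walk is
closed.

The galleries with a given walk form a nonempty locally closed subvariety. Each
fold and each length-increasing crossing contributes $1$ to its dimension, and
the other crossings contribute $0$. A closed walk has $\ell(y_n)=\ell(y_0)$, so
exactly half of its crossings increase length. If it has $f$ folds, the dimension
is thus $f+\frac12(n-f)=\frac12(n+f)$.
\end{proof}

It remains to compare $\delta(T_x)$ with $\ell(\eta(x))-\defect(\tau)$.

\section{The upper bound}\label{sec:upper}

A vector is \emph{regular} if no root vanishes on it. For regular $e,e'\in V$,
let $d(e,e')$ be the number of hyperplanes $\{\alpha=0\}$ separating $e$ from
$e'$. This depends only on the Weyl chambers of $e$ and $e'$. It is symmetric and
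$W$-invariant, and it satisfies the triangle inequality. We use three more
properties, in which all vectors are assumed regular.
\begin{itemize}
\item[(a)] If $e'-e$ is a positive multiple of $\lambda$, then
$d(e,\lambda)-d(e',\lambda)=d(e,e')$.
\item[(b)] If $\alpha(e)>0>\alpha(\lambda)$ for a root $\alpha$, then
$d(e,\lambda)-d(e,s_\alpha\lambda)\ge1$.
\item[(c)] If $e\in uC$ and $u,u'\in W$, then
$d(e,u'e)=\ell(u^{-1}u'u)\ge r(u')$.
\end{itemize}
Property (a) holds because a root with the same sign on $e$ and $\lambda$ has that
sign on $e'$. For (b) we may assume $e\in C$. It is then the standard fact that
$\ell(s_\alpha u)<\ell(u)$ when $\alpha>0$ and $u^{-1}\alpha<0$. Property (c)
follows from the description of length by separating hyperplanes.

\begin{proposition}\label{prop:upper}
For every $x\in W_a\tau$ we have $\delta(T_x)\le\ell(\eta(x))-\defect(\tau)$.
\end{proposition}

\begin{proof}
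Fix $y\in\tW$. We bound the number of folds of a closed walk from $y$, for a
reduced expression of our choice.

\emph{A segment.} Let $o$ be the barycentre of $\fa$, which is fixed by $\tau$.
Every root is integral at $y(0)$ and no root is integral at $o$. So
$e=y(0)-o$ is regular. Moreover $\tau y(0)-o=\bar\tau e$.

Choose $p'\in\fa$ so close to $0$ that $\tau y(p')-o$ lies in the chamber of
$\bar\tau e$. Recall that $x(p')\in vC$. Next choose $p\in\fa$ so close to $0$
that $y(p)-o$ lies in the chamber of $e$ and
\[
\lambda:=x(p')-p\in vC .
\]
Taking $p$ generic, we may assume that the segment $[p,x(p')]$ meets no
intersection of two walls. It crosses no wall twice. So the alcoves it visits are
$s_1\cdots s_i\fa$, $0\le i\le n$, for a reduced expression $x=s_1\cdots s_n\tau$.

\emph{Folding the segment.} Take a closed walk of this type from $y$, with $f$
folds. For each $i$, apply $\varphi_i$ to the part of the segment in the closure
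of $s_1\cdots s_i\fa$. The images join up to a broken line, which goes straight on
at each crossing and is reflected off a wall at each fold. Let $P_0$ be its
initial point, $P_1,\dots,P_f$ its corners, and $P_{f+1}$ its end point. Let
$\lambda_j\in W\lambda$ be its direction from $P_j$ to $P_{j+1}$. By
\eqref{eq:ends},
\[
P_0=y(p),\qquad P_{f+1}=\tau y(p'),\qquad
\lambda_0=\bar y\lambda,\qquad \lambda_f=\bar\tau\bar y\bar x^{-1}\lambda .
\]
Choose $o'\in\fa$ generic and close to $o$, and put $e_j=P_j-o'$. Then all $e_j$
are regular, $e_0$ lies in the chamber of $e$, and $e_{f+1}$ lies in the chamber
of $\bar\tau e$.

\emph{Counting.} Along the straight pieces, (a) gives
\begin{equation}\label{eq:straight}
d(e_j,\lambda_j)-d(e_{j+1},\lambda_j)=d(e_j,e_{j+1})\qquad(0\le j\le f).
\end{equation}
At a corner $P_j$, the line hits a wall $\{\alpha=m\}$ from the side not containing
$\fa$. Choose the sign of the equation so that $\alpha<m$ on $\fa$. Then
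$\alpha(e_j)=m-\alpha(o')>0$, while $\alpha(\lambda_{j-1})<0$ and
$\lambda_j=s_\alpha\lambda_{j-1}$. So (b) gives
\begin{equation}\label{eq:corner}
d(e_j,\lambda_{j-1})-d(e_j,\lambda_j)\ge1\qquad(1\le j\le f).
\end{equation}
Add all the relations \eqref{eq:straight} and \eqref{eq:corner}. By the triangle
inequality, (c) and (K2),
\[
d(e_0,\lambda_0)-d(e_{f+1},\lambda_f)\ \ge\ f+d(e,\bar\tau e)\ \ge\ f+\defect(\tau).
\]
By $W$-invariance, the left side equals
\[
d(e,\bar y\lambda)-d(e,\bar y\bar x^{-1}\lambda)\ \le\
d(\bar y\bar x^{-1}\lambda,\bar y\lambda)
=d(\lambda,\bar x\lambda)=\ell(v^{-1}\bar xv)=\ell(\eta(x)).
\]
Hence $f\le\ell(\eta(x))-\defect(\tau)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{lemma}\label{lem:words}
Let $z=t^\gamma c\in W_a\tau$, where $\gamma$ is dominant, $c$ is a (possibly
empty) product of distinct elements of $S$, and $z\fa\subset C$. Let
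$s_1,\dots,s_m$ be a word, not necessarily reduced, whose set of letters is exactly
$J=S\setminus\supp(c)$. Then
\[
\delta(T_{s_1}\cdots T_{s_m}T_z)\ \ge\ m+\ell(c)-\defect(\tau).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $c$ is a Coxeter element, so it fixes no
nonzero vector \cite[\S3.16]{Hu}. Thus $r(c)=|S|=\ell(c)$. Also $z$ has a fixed
point in $V$, and so has finite order. By (K1), $X_z(\tau)\ne\emptyset$. By
Proposition~\ref{prop:dictionary} there is a closed walk for $z$, say from $y$ and
with $f$ folds. By \eqref{eq:ends}, $\tau\cdot yz^{-1}y^{-1}=\varphi_n\varphi_0^{-1}$
is a product of $f$ reflections. Taking linear parts gives $r(c)\le f+r(\bar\tau)$.
Hence $\delta(T_z)\ge f\ge\ell(c)-\defect(\tau)$.

Now let $m>0$. For $s\in J$, with simple root $\alpha_s$, put $\beta=c\alpha_s$.
Since $s\notin\supp(c)$, the coefficient of $\alpha_s$ in $\beta$ is $1$. So
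$\beta>0$ and $\beta(\gamma)\ge0$. The wall between $z\fa$ and $zs\fa$ is
$\{\beta=\beta(\gamma)\}$, and $\beta>\beta(\gamma)$ on $z\fa$. There are two cases.
\begin{itemize}
\item If $\beta(\gamma)>0$, call $s$ \emph{active}. The wall separates $z\fa$ from
$\fa$ and does not contain $0$. So $zs<z$ and $zs\fa\subset C$.
\item If $\beta(\gamma)=0$, call $s$ \emph{idle}. The wall $\{\beta=0\}$ contains a
facet of the alcove $z\fa\subset C$. So $\beta$ is simple, and hence
$\beta=\alpha_s$. Thus $zs=sz>z$ and $T_zT_s=T_sT_z$.
\end{itemize}

Suppose first that every $s\in J$ is idle. Then each $s\in J$ commutes with every
letter of $c$. Otherwise, for the rightmost letter $s'$ of $c$ not commuting with
$s$, the root $\alpha_{s'}$ would have positive coefficient in
$c\alpha_s=\alpha_s$. The Dynkin diagram is connected and $J\neq\emptyset$, so
$J=S$ and $c=1$. Idleness now gives $\gamma=0$, so $z=\tau=1$. By \eqref{eq:hecke},
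$T_{w_0}T_{s_1}\cdots T_{s_m}\in\xi^mT_{w_0}+H^+$, which proves the claim.

Suppose next that some letter is active. By \eqref{eq:rules}, we can move an idle
first letter to the end of the word without changing $\delta$, since it commutes
with $T_z$. So we may assume that $s=s_1$ is active. Put $h=T_{s_2}\cdots T_{s_m}$.
By \eqref{eq:hecke} and \eqref{eq:rules},
\[
\delta(T_shT_z)=\delta(hT_zT_s)=\max\{\,1+\delta(hT_z),\ \delta(hT_{zs})\,\}.
\]
If $s$ occurs among $s_2,\dots,s_m$, apply the induction hypothesis to $hT_z$.
If it does not, apply it to $hT_{zs}$, where $zs=t^\gamma(cs)$ and
$\ell(cs)=\ell(c)+1$. In either case the maximum is at least
$m+\ell(c)-\defect(\tau)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $x\in W_a\tau$ is shrunken and $\supp(\eta(x))=S$, then
$\delta(T_x)\ge\ell(\eta(x))-\defect(\tau)$.
\end{proposition}

\begin{proof}
Let $\nu\in Y$ be the coweight with $\alpha(\nu)=k_\alpha(v^{-1}x)$ for all simple
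$\alpha$, and put $a=t^{-\nu}v^{-1}$. By \eqref{eq:shrunken},
$k_\alpha(a)<0=k_\alpha(ax)$ for all simple $\alpha$. Therefore
\[
a\fa\subset -C,\qquad ax\fa\subset C .
\]
Choose any expression $axa^{-1}=u_1t^\gamma u_2$ with $u_1,u_2\in W$ and $\gamma$
dominant. Taking linear parts gives $u_1u_2=\eta(x)$. Also $t^\gamma\in W_a\tau$,
because $\tW/W_a$ is abelian.

For every positive root $\alpha$ we have
\[
k_\alpha(a)\le-1\le k_\alpha(u_2^{-1})\le k_\alpha(1)=0\le k_\alpha(ax).
\]
Since $\ell(y^{-1}z)=\sum_{\alpha>0}|k_\alpha(z)-k_\alpha(y)|$ for all $y,z\in\tW$,
lengths add in the factorization $x=(a^{-1}u_2^{-1})\cdot u_2\cdot(ax)$. Move the
first factor to the end by \eqref{eq:rules}, and then use \eqref{eq:product}:
\[
\delta(T_x)=\delta\bigl(T_{u_2}T_{ax}T_{a^{-1}u_2^{-1}}\bigr)
\ \ge\ \delta\bigl(T_{u_2}T_{u_1t^\gamma}\bigr)
=\delta\bigl(T_{u_2}T_{u_1}T_{t^\gamma}\bigr).
\]
The last equality holds because $t^\gamma\fa\subset C$, so lengths add in
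$u_1\cdot t^\gamma$.

Concatenate reduced words for $u_2$ and $u_1$. As $u_1u_2=\eta(x)$, the resulting
word has length at least $\ell(\eta(x))$ and contains every letter of $S$.
Lemma~\ref{lem:words}, with $c=1$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:dictionary} and~\ref{prop:upper} give the inequality.
If $x$ is shrunken and $\supp(\eta(x))=S$, then
Propositions~\ref{prop:dictionary} and~\ref{prop:lower} give the reverse
inequality. In particular the dimension is not $-\infty$, so $X_x(b)\neq\emptyset$.
\end{proof}

\section{The affine Grassmannian}

We close by deducing the formula from which \cite{GH} starts. Let
$K=G(\overline{\mathbb F}_q[[\epsilon]])$, let $\rho$ be the half sum of the
positive roots, and put
$X_\mu(b)=\{gK\in G(L)/K: g^{-1}b\sigma(g)\in Kt^\mu K\}$.

\begin{corollary}[{\cite{GHKR1,Vi}}]
Let $b$ be basic, and let $\mu$ be dominant with $t^\mu$ in the same connected
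component as $b$. Then $X_\mu(b)$ is nonempty of dimension
$\langle\rho,\mu\rangle-\frac12\defect(b)$.
\end{corollary}

\begin{proof}
The preimage of $X_\mu(b)$ in $G(L)/I$ has dimension $\dim X_\mu(b)+\ell(w_0)$.
It is the union of the $X_x(b)$ with $x\in Wt^\mu W$. On this double coset, both
$\ell(x)$ and $\ell(\eta(x))$ attain their maximum at $x=w_0t^\mu$. This element is
shrunken, has length $\langle2\rho,\mu\rangle+\ell(w_0)$, and has $\eta(x)=w_0$.
By Theorem~\ref{thm:main}, the preimage has dimension
$\langle\rho,\mu\rangle+\ell(w_0)-\frac12\defect(b)$.
\end{proof}

\end{document}
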